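# A short proof of the higher Segal conditions for the Segal and Waldhausen constructions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poguntke proved that the $k$-dimensional Segal construction is lower $(2k-1)$-Segal, and that the $k$-dimensional Waldhausen construction of an abelian, or more generally stringent, category is $2k$-Segal. We give short proofs of both statements. The first follows from the pigeonhole principle. The second follows by induction on $k$ from one short exact sequence. The argument also covers all weakly idempotent complete exact categories.

## 1. Introduction

We prove the following two theorems. The definitions are recalled where they are first used.

**Theorem A.** *Let $k\ge1$ and let $\mathcal D$ be a pointed category with finite products. Then $S_\oplus^{\langle k\rangle}(\mathcal D)$ is lower $(2k-1)$-Segal and fully $2k$-Segal.*

**Theorem B.** *Let $k\ge0$. Let $\mathcal E$ be a stringent category (for example, an abelian category) or a weakly idempotent complete exact category. Then $S^{\langle k\rangle}(\mathcal E)$ is fully $2k$-Segal.*

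Together they contain Poguntke's main theorem [P, Theorem 0.1] in its precise form [P, Theorems 3.3 and 5.6], including the non-additive case.

**Previous work.** For $k=1$ the results are due to Segal [S] and to Dyckerhoff–Kapranov [DK] and Gálvez-Carrillo–Kock–Tonks [GKT], respectively. For general $k$, the only proof I know is Poguntke's.

For Theorem A he assumes that $\mathcal D$ is finitely cocomplete. He localizes a Grothendieck construction, analyses zigzags in the localization, and builds an inverse by Kan extension and sheafification. The step from $2k-1$ to $2k$ uses Rambau's work on cyclic polytopes. For Theorem B he assumes that $\mathcal E$ is stringent. He uses a non-additive snake lemma, an iterated "hyperplane lemma", and inductions on both $k$ and the simplicial degree.

Dyckerhoff's survey [D2, §3] proves the abelian case for $k=1,2$ and refers to [P] for the "more involved" case $k>2$. The counterpart of the construction for stable $\infty$-categories is studied in [DJW]. Walde [W] characterized the higher Segal conditions by cubes.

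References to [P] are to the arXiv version of September 2017. There is also a longer version on its author's web page, whose full text I have not consulted.

**What is new.**

* Theorem A is proved by splitting a cube into degenerate cubes (§3). No colimits in $\mathcal D$ are needed.
* The exactness statements behind Theorem B come from the single sequence (6) below (§5). For abelian categories, the only homological input is the long exact homology sequence. In general it is cancellation and the $3\times3$ lemma. The snake lemma and the hyperplane lemma are not needed.
* Theorem B extends to weakly idempotent complete exact categories, such as projective modules and vector bundles. This corrects [P, Example 5.8]; see the remark in §6.

Two ideas are borrowed. Lemma 1 is one direction of Walde's theorem, in the formulation of Hackney–Lynd [HL]. The passage from exact to left exact diagrams in §6 is Poguntke's. We prove both, and we use no result of [P].

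**Higher Segal conditions.** Let $X$ be a simplicial category, evaluated on nonempty finite linearly ordered sets. As in [P], limits of categories are homotopy limits: an object is a family of objects with compatible isomorphisms. For a simplicial complex $K$ of nonempty subsets of $[n]=\{0,\dots,n\}$, put $X(K)=\lim_{I\in K}X_I$.

A set $I\subseteq[n]$ is *even* (*odd*) if every $j\in[n]\setminus I$ has an even (odd) number of elements of $I$ above it. Let $\mathcal L([n],d)$ and $\mathcal U([n],d)$ be the complexes generated by the even and the odd sets of size $d+1$, respectively. Then $X$ is *lower $d$-Segal* if $X_{[n]}\to X(\mathcal L([n],d))$ is an equivalence for all $n\ge d$. It is *upper $d$-Segal* if the same holds for $\mathcal U$, and *fully $d$-Segal* if it is both. For even $d$, reversing the order of $[n]$ exchanges $\mathcal L$ and $\mathcal U$.

## 2. Reduction to cubes

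A subset $G$ of a finite linearly ordered set $I$ is *gapped* if no two of its elements are consecutive in $I$. We say that $X$ *glues along $G\subseteq I$* if the cube $T\mapsto X_{I\setminus T}$, indexed by $T\subseteq G$, is cartesian. This means that
$$X_I\longrightarrow\lim_{\emptyset\ne T\subseteq G}X_{I\setminus T}$$
is an equivalence.

**Lemma 1.** *Let $k\ge1$ and $\varepsilon\in\{0,1\}$. Suppose that, for all $m$, $X$ glues along every gapped $G\subseteq[m]$ with $|G|=k+1$ and $\min G\ge\varepsilon$. Then $X$ is lower $(2k-1+\varepsilon)$-Segal.*

*Proof.* Fix $n\ge 2k-1+\varepsilon$ and put $\mathcal L=\mathcal L([n],2k-1+\varepsilon)$. Intervals below are intervals of integers. A set is even exactly when its maximal runs have even length, except possibly a run starting at $0$. So the maximal faces of $\mathcal L$ consist of $[0,\varepsilon)$ together with $k$ disjoint pairs $\{i,i+1\}\subseteq[\varepsilon,n]$.

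It follows that a nonempty set $S$ lies in $\mathcal L$ if and only if $S'=S\cap[\varepsilon,n]$ contains no gapped subset of $[n]$ of size $k+1$. Necessity is the pigeonhole principle. For sufficiency, we cover $S'$ by $k$ disjoint pairs, by induction on $k$. If $S'$ lies among the last $2k$ points, use those. Otherwise use $\{s,s+1\}$ with $s=\min S'$, and continue in $[s+2,n]$, where $S'$ contains no gapped set of size $k$.

For $S\notin\mathcal L$, let $G(S)=\{g_0<\dots<g_k\}$ be the lexicographically least gapped set of size $k+1$ contained in $S'$. It is found greedily: $g_0=\min S'$, and $g_{i+1}$ is the least element of $S'$ that is at least $g_i+2$. Hence
$$G(S)=G\iff G\subseteq S\subseteq J_G,\qquad J_G:=[0,\varepsilon)\cup\bigcup_{i<k}\{g_i,g_i+1\}\cup[g_k,n].\tag{1}$$

Starting from $\mathcal L$, adjoin the families (1) one at a time, in decreasing lexicographic order of $G$. Passing to a subset of $S$ either lands in $\mathcal L$ or weakly increases $G(S)$, so every stage is a simplicial complex. The last stage is the full simplex on $[n]$.

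By (1), each step $K\subset K'$ attaches the simplex on $J=J_G$ along its subcomplex $\Lambda$ of faces not containing $G$. So $X(K')\to X(K)$ is a base change of $X_J\to X(\Lambda)$. Each $S\in\Lambda$ lies in a smallest set of the form $J\setminus T$ with $\emptyset\ne T\subseteq G$, given by $T=G\setminus S$. By cofinality,
$$X(\Lambda)\simeq\lim_{\emptyset\neq T\subseteq G}X_{J\setminus T}.$$
Now $G$ is gapped in $J$, and it avoids $\min J$ if $\varepsilon=1$. So every step induces an equivalence. ∎

## 3. The Segal construction

For a finite pointed set $W$, let $\operatorname{Sh}(W)$ be the category of $\mathcal D$-valued presheaves $F$ on the pointed subsets of $W$ for which all the maps $F(U)\to\prod_{u\in U\setminus\{*\}}F(\{*,u\})$ are isomorphisms. A pointed map $\rho$ acts by
$$(\rho_*F)(U)=F\big(\rho^{-1}(U\setminus\{*\})\cup\{*\}\big).$$
Evaluation on the sets $\{*,u\}$ is an equivalence $\operatorname{Sh}(W)\simeq\mathcal D^{W\setminus\{*\}}$. Hence the collapse maps induce an equivalence
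$$\operatorname{Sh}(W\vee W')\simeq\operatorname{Sh}(W)\times\operatorname{Sh}(W').\tag{2}$$

By definition, $S_\oplus^{\langle k\rangle}(\mathcal D)_I=\operatorname{Sh}(S^k_I)$, where $S^k=\Delta^k/\partial\Delta^k$. Thus $S^k_I$ consists of a base point and the monotone surjections $I\to[k]$.

**Proof of Theorem A.** We show that the construction glues along every gapped $G\subseteq[m]$ of size $k+1$. This property is invariant under reversal, so Lemma 1 then gives all the assertions.

Let $T\subseteq G$ and let $\alpha\colon[m]\setminus T\to[k]$ be a monotone surjection. Put $\alpha(-1)=0$ and $\alpha(m+1)=k$. Since $G$ is gapped, the $k+1$ nonnegative integers
$$\alpha(g+1)-\alpha(g-1),\qquad g\in G,$$
are defined, and their sum is at most $k$. So one of them is zero. Call the least such $g$ the *type* of $\alpha$.

Enlarging $T$ either sends $\alpha$ to the base point or preserves its type. Hence the cube of pointed sets splits by type:
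$$S^k_{[m]\setminus T}=\bigvee_{g\in G}W_g(T).$$

If $\alpha$ has type $g\notin T$, then $\alpha(g-1)=\alpha(g)=\alpha(g+1)$, and at least one of $g\pm1$ lies in $[m]\setminus G$. So the value $\alpha(g)$ is forced, and it is not needed for surjectivity. Therefore $W_g(T)\to W_g(T\cup\{g\})$ is a bijection.

A cube whose edges in one direction are all equivalences is cartesian, so each cube $\operatorname{Sh}(W_g(-))$ is cartesian. By (2), the cube $T\mapsto\operatorname{Sh}(S^k_{[m]\setminus T})$ is their product, and so it is cartesian too. ∎

## 4. A lemma on complexes

We use the following features of a proto-exact category [DK, Definition 2.4.2], for instance an exact category. It is pointed and has classes of admissible monomorphisms $\rightarrowtail$ and admissible epimorphisms $\twoheadrightarrow$. Both classes contain the isomorphisms and are closed under composition, and $0\rightarrowtail V\twoheadrightarrow0$ for all $V$. Every $U\rightarrowtail V$ has a cokernel $V\twoheadrightarrow V/U$ of which it is the kernel, and dually. These pairs are the *short exact sequences*. A morphism is *admissible* if it factors as $\twoheadrightarrow$ followed by $\rightarrowtail$.

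A pointed category is *stringent* if its kernel–cokernel pairs form a proto-exact structure in which every morphism having both a kernel and a cokernel is admissible [P, Definition 4.3 and Lemma 4.2(ii)]. An exact category is *weakly idempotent complete* if every split monomorphism has a cokernel. Both notions are self-dual. From now on, $\mathcal E$ is as in Theorem B.

A complex $C=(C_r\to\dots\to C_0)$ is *left exact* if it is spliced from short exact sequences
$$K_i\rightarrowtail C_i\twoheadrightarrow K_{i-1}\quad(0\le i\le r),\qquad K_r=0.$$
We then put $\operatorname{cok}C=K_{-1}$. This is the cokernel of the last differential, or $C_0$ if $r=0$. The complex is *exact* if moreover $\operatorname{cok}C=0$. These notions agree with those of [P].

Let $C'$ be $C$ with its last term deleted, where $r\ge1$. Directly from the definition,
$$C\text{ is left exact}\iff C'\text{ is left exact and }\operatorname{cok}C'\rightarrowtail C_0,\tag{3}$$
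and in that case $\operatorname{cok}C=C_0/\operatorname{cok}C'$.

**Lemma 2.** *Let $\varphi\colon U\to V$ be a map of complexes in degrees $r,\dots,0$, with $r\ge1$. Suppose that $U$ is exact, $V$ is left exact, and $\varphi_i$ is an admissible monomorphism for $i\ge1$.*

*(a) If $\varphi_0$ is an admissible monomorphism, then $V/U$ is left exact and $\operatorname{cok}V\to\operatorname{cok}(V/U)$ is an isomorphism.*

*(b) If $V_r/U_r\to\dots\to V_1/U_1$ is left exact, then $\varphi_0$ is an admissible monomorphism.*

In an abelian category this is the long exact homology sequence, applied in (b) to the parts of positive degree. A reader interested only in abelian categories can go straight to §5.

*Proof.* We use two properties of $\mathcal E$.

* **Cancellation.** If $g$ and $gf$ are admissible monomorphisms, so is $f$.
* **The $3\times3$ property.** Take a commutative square formed by $K\rightarrowtail M\rightarrowtail N$ and $K\rightarrowtail L\rightarrowtail N$. If $M/K\to N/L$ is an admissible monomorphism, so is $L/K\to N/M$.

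The last two maps have the same cokernel, since both cokernels corepresent the maps out of $N$ that vanish on $L$ and $M$.

For weakly idempotent complete exact categories, these properties are the dual of [B, Proposition 7.6] and the $3\times3$ lemma [B, Corollary 3.6].

Let $\mathcal E$ be stringent. For cancellation, write $f\colon K\to L$ and $g\colon L\to N$. The map $L\to N/K$ has kernel $f$ and cokernel $N/L$. So it is admissible, and its kernel $f$ is an admissible monomorphism.

For the $3\times3$ property, consider $h\colon L\to N/M$. It has cokernel $(N/L)/(M/K)$. It has kernel $K$: if a map into $N$ factors through both $L$ and $M$, then its image in $M/K$ vanishes in $N/L$, so that image is zero and the map factors through $K$. Thus $h$ is admissible, and it factors as $L\twoheadrightarrow L/K\rightarrowtail N/M$.

We now prove the lemma. The map $\varphi$ induces maps from the sequences $K_i\rightarrowtail U_i\twoheadrightarrow K_{i-1}$ of $U$ to the sequences $L_i\rightarrowtail V_i\twoheadrightarrow L_{i-1}$ of $V$. By cancellation, $K_i\rightarrowtail L_i$ whenever $\varphi_i$ is an admissible monomorphism. Also $K_{-1}=0\rightarrowtail L_{-1}$. The $3\times3$ property therefore gives short exact sequences
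$$L_i/K_i\rightarrowtail V_i/U_i\twoheadrightarrow L_{i-1}/K_{i-1}\tag{4}$$
for all $i\ge0$ in case (a), and for $i\ge2$ in case (b). Splicing them proves (a).

In case (b), the hypothesis together with (3) and (4) gives $L_1/K_1\rightarrowtail V_1/U_1$. (For $r=1$ the source is zero.) By the $3\times3$ property in the other direction, $U_1/K_1\rightarrowtail V_1/L_1$. So $\varphi_0$ is the composite
$$U_0\cong U_1/K_1\rightarrowtail V_1/L_1\cong L_0\rightarrowtail V_0.\qquad∎$$

## 5. Left exact diagrams

Let $I$ be a finite linearly ordered set and let $p\ge0$. Write $I^{(p)}$ for the poset of weakly increasing $p$-tuples in $I$, ordered componentwise. Juxtaposition denotes concatenation, and $d_i$ deletes the entry in position $i$, counted from $0$. We regard subsets of $I$ as increasing tuples.

A *$p$-diagram* on $I$ is a functor $B\colon I^{(p)}\to\mathcal E$ that sends tuples with a repeated entry to zero objects. For $\gamma\in I^{(p+1)}$, put
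$$B[\gamma]=\big(B_{d_p\gamma}\to\dots\to B_{d_1\gamma}\to B_{d_0\gamma}\big).$$
This is a complex, because a tuple in which $\gamma_i$ is repeated lies between $d_{i+1}\gamma$ and $d_{i-1}\gamma$. We call $B$ *(left) exact at $\gamma$* if $B[\gamma]$ is (left) exact, and *(left) exact* if this holds for all $\gamma$.

By definition, $S^{\langle k\rangle}(\mathcal E)_I$ is the category of exact $(k+1)$-diagrams on $I$, with natural transformations as morphisms.

We use two operations on $p$-diagrams.

* Wherever $B$ is left exact, put $B^+_\gamma=\operatorname{cok}B[\gamma]$. This is functorial in $\gamma$ and in $B$. If $\gamma$ has a repeated entry, then $B[\gamma]$ consists of an identity map and zero objects, so $B^+_\gamma=0$.
* For $p\ge1$ and $a\in I$, put $B^a_\beta=B_{a\beta}$. This is a $(p-1)$-diagram on $I_{\ge a}$.

For a $p$-tuple $\gamma$ in $I_{\ge a}$, the complex $B[a\gamma]$ is $B^a[\gamma]$ followed by $B_\gamma$. So by (3), $B$ is left exact at $a\gamma$ if and only if $B^a$ is left exact at $\gamma$ and the induced map
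$$\varphi_\gamma\colon(B^a)^+_\gamma\longrightarrow B_\gamma\tag{5}$$
is an admissible monomorphism. In that case there is a short exact sequence, natural in $\gamma$,
$$(B^a)^+_\gamma\rightarrowtail B_\gamma\twoheadrightarrow B^+_{a\gamma}.\tag{6}$$

If exact diagrams are viewed as categorified cocycles, as in [D1, DJW], then (6) is the identity $\delta h+h\delta=1$ for the contraction of a simplex to its first vertex.

**Lemma 3.** *If $B$ is a left exact $p$-diagram, then $B^+$ is an exact $(p+1)$-diagram.*

*Proof.* We induct on $p$. For $p=0$, the diagram $B^+$ is constant, hence exact.

Let $p\ge1$ and let $a\gamma$ be a $(p+2)$-tuple. The diagram $B^a$ is left exact, so $(B^a)^+$ is exact by induction. Apply Lemma 2(a) to $\varphi\colon(B^a)^+[\gamma]\to B[\gamma]$. By (6), the quotient is $(B^+)^a[\gamma]$. So this complex is left exact, and its cokernel is $\operatorname{cok}B[\gamma]=B^+_\gamma$, as a quotient of $B_{d_0\gamma}$. By (3), $B^+[a\gamma]$ is exact. ∎

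**Lemma 4.** *Let $G\subseteq I$ be gapped of size $p+1$. A $p$-diagram $B$ on $I$ that is left exact at every $\gamma\ne G$ is also left exact at $G$.*

*Proof.* We induct on $p$. Every $0$-diagram is left exact, so let $p\ge1$. Write $G=aH$ and choose $b\in I$ with $a<b<\min H$. The set $H$ is gapped in both $I_{\ge a}$ and $I_{\ge b}$.

The diagram $B^a$ is left exact away from $H$, hence everywhere by induction. So $(B^a)^+$ is exact by Lemma 3. The map (5) is an admissible monomorphism for $\gamma\ne H$, and we must show the same for $\gamma=H$. Now $\varphi_H$ is the degree $0$ component of
$$\varphi\colon(B^a)^+[bH]\longrightarrow B[bH],$$
which maps an exact complex to a left exact one.

Define a $(p-1)$-diagram $D$ on $I_{\ge b}$ by $D_\beta=B^+_{ab\beta}$. This makes sense because $b\notin G$. By (6), the cokernel of $\varphi$ in positive degrees is $D[H]$. By Lemma 2(b), it suffices to show that $D$ is left exact at $H$. By induction, it suffices to show that $D$ is left exact at every $\gamma\ne H$.

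For such a $\gamma$, the set of entries of $ab\gamma$ does not contain $G$. So the restriction of $B$ to this set is left exact, and $B^+[ab\gamma]$ is exact by Lemma 3. Deleting its last two terms leaves $D[\gamma]$, which is therefore left exact. ∎

## 6. The Waldhausen construction

The last ingredient has nothing to do with exactness.

**Lemma 5.** *For $k\ge1$, the simplicial category $I\mapsto\operatorname{Fun}(I^{(k)},\mathcal E)$ glues along every gapped $G\subseteq[m]$ of size $k+1$.*

*Proof.* A *step* in $I^{(k)}$ raises one entry to its successor in $I$. As a category, $I^{(k)}$ is generated by steps, subject to the commutativity of the squares formed by steps in two different positions. Indeed, if $\alpha<\beta$, then raising the last entry in which they differ is a step from $\alpha$ towards $\beta$. Any two different steps from $\alpha$ towards $\beta$ are completed to a square by their componentwise maximum, which is still at most $\beta$. So all paths from $\alpha$ to $\beta$ agree, by induction on their length.

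An object of the limit is a family of functors $F_T$ on $([m]\setminus T)^{(k)}$, for $\emptyset\ne T\subseteq G$, with compatible isomorphisms. For a $k$-tuple $\beta$, let $T(\beta)\ne\emptyset$ be the set of elements of $G$ that do not occur in $\beta$. Replace each $F_T(\beta)$ by $F_{T(\beta)}(\beta)$, along the given isomorphism. This yields an isomorphic family whose compatibility isomorphisms are identities. It remains to glue functors $F_g$ on $([m]\setminus\{g\})^{(k)}$, for $g\in G$, that agree on overlaps.

Call a set of tuples *small* if at most one element of $G$ occurs in each of the $k$ positions. Since $|G|=k+1$, a small set lies in the domain of some $F_g$. Since $G$ is gapped, single tuples, steps and squares in $[m]^{(k)}$ are small. So the values of the $F_g$ on tuples and steps define a functor $F$ on $[m]^{(k)}$.

To see that $F$ restricts to $F_g$, consider a step of $([m]\setminus\{g\})^{(k)}$. Either it is a step of $[m]^{(k)}$, or it is a composite of two steps $g-1\to g\to g+1$ in one position. In the second case the three tuples form a small set. So on this composite $F$ agrees with some $F_h$, and hence with $F_g$.

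Compatible natural transformations also glue uniquely, because naturality can be checked on steps. ∎

**Proof of Theorem B.** Put $X=S^{\langle k\rangle}(\mathcal E)$. Reversing the simplicial direction turns $X$ into the levelwise opposite of $S^{\langle k\rangle}(\mathcal E^{\mathrm{op}})$. The hypothesis on $\mathcal E$ is self-dual, so it suffices to show that $X$ is lower $2k$-Segal.

For $k=0$, the category $X_{[n]}$ consists of chains of isomorphisms. So $X_{[n]}\to X_{\{0\}}$ is an equivalence, as required.

Let $k\ge1$, and let $Y_I$ be the category of left exact $k$-diagrams on $I$. Then $Y$ glues along every gapped $G\subseteq I$ of size $k+1$. By Lemma 5, we need only check that a functor $B$ on $I^{(k)}$ lies in $Y_I$ if its restrictions lie in $Y_{I\setminus\{g\}}$ for all $g\in G$. Every $k$-tuple, and every $(k+1)$-tuple other than $G$, omits some $g\in G$. So $B$ is a $k$-diagram that is left exact away from $G$, and Lemma 4 applies.

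Next, for nonempty $I\subseteq\{1,\dots,m\}$, consider the functor
$$X_{\{0\}\cup I}\longrightarrow Y_I,\qquad A\longmapsto A^0|_I,\tag{7}$$
which is natural in $I$. We construct an inverse. Given $B\in Y_I$, extend it to a $k$-diagram $\tilde B$ on $\{0\}\cup I$ by zero on the tuples containing $0$, which form a downward closed set. In $\tilde B[0\beta]$ all terms but the last vanish. So $\tilde B$ is left exact and $\tilde B^+_{0\beta}=\tilde B_\beta$. By Lemma 3, $\tilde B^+$ lies in $X_{\{0\}\cup I}$, and (7) sends it to $B$.

Conversely, if $B=A^0|_I$, then $\tilde B\cong A^0$. Exactness of $A$ says that the natural map $\varphi\colon(A^0)^+\to A$ of (5) is an isomorphism. Hence (7) is an equivalence.

It follows that $X$ glues along every gapped $G\subseteq[m]$ of size $k+1$ with $0\notin G$. Lemma 1 with $\varepsilon=1$ completes the proof. ∎

**Remark.** Example 5.8 of [P] asserts that $S^{\langle2\rangle}(\mathcal E)$ is not $4$-Segal when $\mathcal E$ is exact but not stringent. This conflicts with Theorem B, for instance for finitely generated free abelian groups. The example starts from a non-admissible map $f\colon A\to B$ with kernel $C$. It displays diagrams on $\{0,1,2,3\}$, $\{0,1,3,4\}$ and $\{1,2,3,4\}$ whose gluing has the sequence $C\to A\xrightarrow{f}B$ at $\{0,2,4\}$, and this sequence is not left exact. However, the same sequence already occurs at $\{0,3,4\}$ in the second diagram. The three diagrams therefore do not define an object of the limit, and they give no counterexample.

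## References

[B] T. Bühler, *Exact categories*, Expo. Math. 28 (2010), 1–69.

[D1] T. Dyckerhoff, *A categorified Dold–Kan correspondence*, arXiv:1710.08356.

[D2] T. Dyckerhoff, *Cyclic polytopes, orientals, and correspondences: some aspects of higher Segal spaces*, arXiv:2505.02051.

[DJW] T. Dyckerhoff, G. Jasso and T. Walde, *Simplicial structures in higher Auslander–Reiten theory*, arXiv:1811.02461.

[DK] T. Dyckerhoff and M. Kapranov, *Higher Segal spaces I*, arXiv:1212.3563.

[GKT] I. Gálvez-Carrillo, J. Kock and A. Tonks, *Decomposition spaces, incidence algebras and Möbius inversion I: basic theory*, Adv. Math. 331 (2018), 952–1015.

[HL] P. Hackney and J. Lynd, *Higher Segal spaces and partial groups*, arXiv:2507.05437.

[P] T. Poguntke, *Higher Segal structures in algebraic K-theory*, arXiv:1709.06510.

[S] G. Segal, *Categories and cohomology theories*, Topology 13 (1974), 293–312.

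[W] T. Walde, *Higher Segal spaces via higher excision*, arXiv:1906.10619.
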